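\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{de}{Definition}
\newtheorem{tw}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\overline{\mathbb{D}}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Nat}{\mathscr{N}}
\newcommand{\Rea}{\mathscr{S}}
\newcommand{\Zaf}{\mathscr{C}}

\title{A short way to spectrally reasonable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure on the circle is spectrally reasonable if adding it to a measure
with a natural spectrum always gives a measure with a natural spectrum.
Ohrysko and Wojciechowski proved that all measures in Zafran's ideal are
reasonable and that no discrete measure is, apart from the multiples of
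$\delta_0$. We give a short, self-contained proof of both statements. The
second one is obtained from a single construction, which shows that the
Fourier-Stieltjes coefficients of every reasonable measure converge at
infinity. The complete description of reasonable measures on the circle
follows at no extra cost.
\end{abstract}

\section{Introduction}

Let $M(\T)$ be the convolution algebra of complex Borel measures on
$\T=\mathbb{R}/2\pi\Z$, and let $\MM$ be the set of its non-zero
multiplicative linear functionals. The spectrum of a measure $\mu$ is the
compact set $\sigma(\mu)=\{\varphi(\mu):\varphi\in\MM\}$, and its spectral
radius is $r(\mu)=\lim_p\|\mu^{\ast p}\|^{1/p}$. An integer $n$ is identified
with the functional $\mu\mapsto\widehat{\mu}(n)=\int e^{-int}\,d\mu(t)$, so
that $\Z\subset\MM$. We write $m$ for the normalized Lebesgue measure, $\D$
for the closed unit disc, and $M_0(\T)$ for the set of measures whose
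coefficients tend to zero at infinity (see \cite{katz} for the background).
The spectrum of $\mu$ contains the closure of $\widehat{\mu}(\Z)$, and the
discovery that it can be larger goes back to Wiener and Pitt \cite{wp}. The
first of the following notions comes from Zafran \cite{zaf}, the second from
Ohrysko and Wojciechowski \cite{ow1}.

\begin{de}
A measure $\mu$ has a \textbf{natural spectrum}, in symbols $\mu\in\Nat$, if
$\sigma(\mu)=\overline{\widehat{\mu}(\Z)}$. It is \textbf{spectrally
reasonable}, in symbols $\mu\in\Rea$, if $\mu+\Nat\subset\Nat$. Zafran's ideal
is the set $\Zaf=\Nat\cap M_0(\T)$.
\end{de}

Since $0\in\Nat$, we have $\Rea\subset\Nat$. Multiplying by a scalar and
adding a multiple of $\delta_0$ both preserve $\Nat$, and hence they preserve
$\Rea$. No other structural property of $\Rea$ will be needed. Our aim is to
reprove the main results of \cite{ow1} (Theorems 17 and 29 there).

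\begin{tw}[Ohrysko, Wojciechowski]\label{main}
Every measure in $\Zaf$ is spectrally reasonable. A discrete measure is
spectrally reasonable if and only if it is a constant multiple of $\delta_0$.
\end{tw}

The original proof of the second part first shows that $\Rea$ is a Banach
algebra. It then treats, one after another, atoms of finite order, atoms of
infinite order, finite sums and infinite sums. For atoms of infinite order it
depends on Parreau's construction \cite{par} of a measure whose spectrum is
real but not natural. The sequel \cite{ow2} determines $\Rea$ completely for
a class of groups containing $\T$. Its tools include the algebra structure of
$\Rea$, Cohen's idempotent theorem, Helson sets and, again, Parreau's measures.

The proof below uses none of these, and it does not distinguish between types
of measures. It rests on elementary Gelfand theory, one Riesz product and
Baire's theorem. Section 2 contains the positive part, which is a compact
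arrangement of known arguments. The real simplification is in Section 3. There
we add a reasonable measure, change the result on one residue class modulo
$3$, and subtract the same measure again.

\section{Zafran's ideal is reasonable}

By a \emph{cluster value} of $\widehat{\nu}$ we mean the limit of a convergent
sequence $\widehat{\nu}(n_j)$ with $|n_j|\to\infty$. The idempotent argument
in the next lemma is Zafran's \cite{zaf}.

\begin{lem}\label{cluster}
If $\nu\in\Nat$ and $\varphi\in\MM\setminus\Z$, then $\varphi(\nu)$ is a
cluster value of $\widehat{\nu}$.
\end{lem}

\begin{proof}
Put $e_n=e^{int}m$. For every measure $x$ we have
$x\ast e_n=\widehat{x}(n)e_n$, so $\varphi(e_n)\neq0$ would force
$\varphi=n$. Thus $\varphi$ vanishes on trigonometric polynomials.

Suppose that $\lambda=\varphi(\nu)$ is not a cluster value. Then some
neighbourhood of $\lambda$ contains $\widehat{\nu}(n)$ for only finitely many
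$n$. As $\nu\in\Nat$, the point $\lambda$ is isolated in $\sigma(\nu)$. Let
$f$ be equal to $1$ near $\lambda$ and to $0$ near
$\sigma(\nu)\setminus\{\lambda\}$. The holomorphic functional calculus gives a
measure $f(\nu)$ with $\varphi(f(\nu))=1$ and with coefficients
$f(\widehat{\nu}(n))$. Only finitely many of them are non-zero, so $f(\nu)$ is
a trigonometric polynomial, a contradiction.
\end{proof}

This already gives the first half of Theorem \ref{main} (for earlier proofs
see \cite[Theorem 20]{ow0}, \cite[Theorem 17]{ow1} and
\cite[Theorem 2.2]{ow2}).

\begin{tw}\label{pos}
If $\mu\in\Zaf$, then $\mu\in\Rea$.
\end{tw}

\begin{proof}
Let $\nu\in\Nat$ and $\varphi\in\MM$. We must show that $\varphi(\mu+\nu)$
lies in the closure of $(\widehat{\mu}+\widehat{\nu})(\Z)$, and we may assume
that $\varphi\notin\Z$. The only cluster value of $\widehat{\mu}$ is $0$, so
Lemma \ref{cluster} gives $\varphi(\mu)=0$. It also gives a sequence with
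$|n_j|\to\infty$ and $\widehat{\nu}(n_j)\to\varphi(\nu)$. Hence
$\widehat{\mu}(n_j)+\widehat{\nu}(n_j)\to\varphi(\nu)=\varphi(\mu+\nu)$.
\end{proof}

The theorem covers all absolutely continuous measures. Indeed, they are norm
limits of trigonometric polynomials, so they belong to $M_0(\T)$ and are
annihilated by every $\varphi\in\MM\setminus\Z$.

\section{Little else is reasonable}

Fix a residue class $E=k+3\Z$. The measure
$\eta=\frac13\sum_{j=0}^{2}e^{2\pi ijk/3}\delta_{2\pi j/3}$ satisfies
$\widehat{\eta}=\mathbf{1}_E$, so it is idempotent and $\psi(\eta)\in\{0,1\}$
for all $\psi\in\MM$. We glue two measures $x,y$ together by the formula
\[
[x,y]=\eta\ast x+(\delta_0-\eta)\ast y .
\]
Then $[x,y]+\mu=[x+\mu,y+\mu]$ for every measure $\mu$, and
\begin{equation}\label{glue}
\psi([x,y])=
\begin{cases}
\psi(x)&\text{if }\psi(\eta)=1,\\
\psi(y)&\text{if }\psi(\eta)=0.
\end{cases}
\end{equation}
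In particular, the coefficients of $[x,y]$ are those of $x$ on $E$ and those
of $y$ off $E$.

When the coefficients of $y$ fill the disc, they hide the spectrum of $x$.
This idea is due to Hatori and Sato \cite{hs}, and it is also used in
\cite{o} and \cite[Proposition 19]{ow1}. The closest relative of our
construction is the gluing in \cite[Theorem 3.1]{ow2}, where the reasonable
measure is the idempotent itself.

\begin{lem}\label{swap}
Suppose that $\D\subset\overline{\widehat{y}(\Z\setminus E)}$ and that
$r(x),r(x')\leq1$. If $[x,y]\in\Nat$, then $[x',y]\in\Nat$.
\end{lem}

\begin{proof}
It suffices to show that each $\lambda=\psi([x',y])$, $\psi\in\MM$, belongs
to $\overline{\widehat{y}(\Z\setminus E)}$. For $|\lambda|\leq1$ this is the
assumption. If $|\lambda|>1$, then $\psi(\eta)=0$ by (\ref{glue}). Hence
$\lambda=\psi([x,y])$, and $\lambda$ is a limit of coefficients of $[x,y]$.
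Those indexed by $E$ lie in $\D$, so $\lambda$ is a limit of the remaining
ones.
\end{proof}

Next we fill the disc along a prescribed set of frequencies. The measure is
the one from \cite{o}, with a standard category argument in place of
Kronecker's theorem.

\begin{lem}\label{disc}
For every infinite set $A\subset\Z$ there is a probability measure $\theta$
such that $\widehat{\theta}(A)$ is dense in $\D$.
\end{lem}

\begin{proof}
For a non-empty open set $U\subset\T^2$, the set of those $u\in\T^2$ for which
$nu\in U$ for some $n\in A$ is open. It is also dense, because multiplication
by $n$ maps any given ball onto $\T^2$ once $|n|$ is large. Letting $U$ run
through a countable base, we get from Baire's theorem a point
$(\alpha,\beta)$ such that $\{(n\alpha,n\beta):n\in A\}$ is dense in $\T^2$.
Since $(s,t)\mapsto\frac12(e^{-is}+e^{-it})$ maps $\T^2$ continuously onto
$\D$, we can take $\theta=\frac12(\delta_\alpha+\delta_\beta)$.
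\end{proof}

We also need one instance of the Wiener-Pitt phenomenon. Riesz products were
used for this purpose by Graham \cite{gra}, and their singularity is classical
\cite[Chapter V]{zyg}. We include the usual second moment argument.

\begin{lem}\label{riesz}
There are $\rho\in M(\T)$ and $\varphi\in\MM$ such that
\[
|\widehat{\rho}(n)|\leq\tfrac12\ \text{ for all }n\in\Z,\qquad
|\varphi(\rho)|=r(\rho)=1,\qquad \varphi(\eta)=1 .
\]
\end{lem}

\begin{proof}
Let $R$ be the Riesz product $\prod_{j\geq1}(1+\cos3^jt)$. This is the
probability measure with $\widehat{R}(n)=2^{-s}$ if $n$ is a sum of $s\geq0$
terms $\pm3^j$ with distinct $j\geq1$, and $\widehat{R}(n)=0$ otherwise. Put
$\rho=e^{ikt}(R-m)$. Then $|\widehat{\rho}|\leq\frac12$ and $\widehat{\rho}$
vanishes off $E$, that is, $\eta\ast\rho=\rho$. Comparing coefficients, we get
$\rho^{\ast p}=e^{ikt}(R^{\ast p}-m)$ for $p\geq1$.

The coefficients of $R^{\ast p}$ equal $2^{-p}$ at $3^j$ and $4^{-p}$ at
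$3^j-3^l$ for $j\neq l$. So the functions
$f_N(t)=\frac1N\sum_{j=1}^Ne^{-i3^jt}$ satisfy
\[
\int|f_N-2^{-p}|^2\,dR^{\ast p}=\frac{1-4^{-p}}{N},\qquad
\int|f_N|^2\,dm=\frac1N .
\]
Summing over square values of $N$, we see that $f_{N^2}\to2^{-p}$ almost
everywhere for $R^{\ast p}$, while $f_{N^2}\to0$ almost everywhere for $m$.
These two measures are therefore mutually singular. Thus
$\|\rho^{\ast p}\|=2$ for all $p$, and $r(\rho)=1$. Choose $\varphi\in\MM$
with $|\varphi(\rho)|=1$. Then $\eta\ast\rho=\rho$ gives $\varphi(\eta)=1$.
\end{proof}

Fix such $\rho$ and $\varphi$; they depend only on $E$. We come to the heart
of the proof.

\begin{prop}\label{key}
Let $\mu\in\Rea$. If $\widehat{\mu}(n)\to a$ as $|n|\to\infty$ along an
infinite set $A\subset\Z\setminus E$, then $a=\varphi(\mu)$.
\end{prop}

\begin{proof}
Subtracting $a\delta_0$, we may assume that $a=0$. Suppose that
$\varphi(\mu)\neq0$. After multiplying $\mu$ by a small complex number with a
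suitable argument, we have
\begin{equation}\label{norm}
\|\mu\|\leq\tfrac12\qquad\text{and}\qquad|\varphi(\rho)-\varphi(\mu)|>1 .
\end{equation}
Take $\theta$ from Lemma \ref{disc}. The disc has no isolated points, so each
of its points is a limit of values of $\widehat{\theta}$ at distinct elements
of $A$. As $\widehat{\mu}\to0$ along $A$, the closure of
$(\widehat{\theta}+\widehat{\mu})(A)$ also contains $\D$.

The measure $[0,\theta]$ belongs to $\Nat$, because its spectrum lies in $\D$
and its coefficients are dense there. We now obtain in turn
\begin{align*}
[\mu,\ \theta+\mu]&\in\Nat&&\text{by adding }\mu\in\Rea,\\
[\rho,\ \theta+\mu]&\in\Nat&&\text{by Lemma \ref{swap}},\\
[\rho-\mu,\ \theta]&\in\Nat&&\text{by adding }-\mu\in\Rea.
\end{align*}
All coefficients of the last measure lie in $\D$, since
$|\widehat{\rho}-\widehat{\mu}|\leq\frac12+\frac12$ and
$|\widehat{\theta}|\leq1$. But by (\ref{glue}) its spectrum contains
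$\varphi(\rho)-\varphi(\mu)$, which lies outside $\D$ by (\ref{norm}). This is
a contradiction.
\end{proof}

The reason for working modulo $3$ is that two residue classes always leave a
third one free.

\begin{tw}\label{neg}
If $\mu\in\Rea$, then $\widehat{\mu}(n)$ has a limit as $|n|\to\infty$.
Consequently, $\Rea=\C\delta_0+\Zaf$.
\end{tw}

\begin{proof}
Let $a$ and $b$ be cluster values of $\widehat{\mu}$, approached along
infinite sets $A$ and $B$. Passing to subsets, we may assume that each of
these sets lies in a single residue class modulo $3$. Let $E$ be a class
disjoint from both. Proposition \ref{key} gives $a=\varphi(\mu)=b$. So the
bounded sequence $\widehat{\mu}$ has exactly one cluster value $a$, and
converges to it. It follows that $\mu-a\delta_0\in\Nat\cap M_0(\T)=\Zaf$. The
inclusion $\C\delta_0+\Zaf\subset\Rea$ follows from Theorem \ref{pos}.
\end{proof}

The following corollary completes the proof of Theorem \ref{main}.

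\begin{cor}
A spectrally reasonable measure has no atom outside $0$. In particular, the
discrete measures in $\Rea$ are exactly the constant multiples of $\delta_0$.
\end{cor}

\begin{proof}
Write $\mu\in\Rea$ as $a\delta_0+\nu$ with $\nu\in M_0(\T)$. By dominated
convergence, for every $t\in\T$,
\[
\nu(\{t\})=\lim_{N\to\infty}\frac{1}{2N+1}\sum_{|n|\leq N}
\widehat{\nu}(n)e^{int}=0 .
\]
So $\nu$ has no atoms, and $\nu=0$ if $\mu$ is discrete. Conversely,
$a\delta_0\in\Rea$ for all $a\in\C$.
\end{proof}

\section{Final Remarks}

\begin{enumerate}
\item The equality $\Rea=\C\delta_0+\Zaf$ was suggested at the end of
\cite{ow1}, and the circle is among the groups settled in \cite{ow2}. Only the
proof is offered here as new.

\item The proof of Theorem \ref{pos} approximates $\varphi(\mu)$ and
$\varphi(\nu)$ along one and the same sequence of integers. Together with
Theorem \ref{neg}, this shows that every reasonable measure is highly
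reasonable in the sense of \cite{ow1}: its joint spectrum with any
$\nu\in\Nat$ is natural.

\item The argument also works on $\T^d$. One takes residue classes of the
first coordinate, and replaces $\eta$ and $\rho$ by $\eta\otimes\delta_0$ and
$\rho\otimes m^{\otimes(d-1)}$. In Lemma \ref{disc} one uses the maps
$(\alpha,\beta)\mapsto(n\cdot\alpha,n\cdot\beta)$, which send any given ball
of $\T^d\times\T^d$ onto $\T^2$ when $|n|$ is large.
\end{enumerate}

\end{document}
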